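\documentclass[letterpaper,12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\om}{\omega}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent
{\LARGE\bf Lagrangian foliations of open\smallskip\\ symplectic manifolds}
\bigskip

{\small
\begin{quote}
\noindent{\em Abstract.}
We show that a Lagrangian distribution on an open symplectic manifold can be deformed to a
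Lagrangian foliation, with the symplectic form held fixed, if and only if it can be deformed to a
foliation along which that form is exact. This is always possible in dimension at most six and on
Weinstein manifolds. We also show that a Lagrangian foliation of $\R^{2n}$ which is standard at
infinity is trivial, so the Lagrangian analogue of Thurston's relative existence theorem is false.
\end{quote}
}

\section{Statement}\label{statement}

Let $(X,\om)$ be a connected symplectic manifold of dimension $2n$, and let $L\subseteq TX$ be a
Lagrangian subbundle, or {\em Lagrangian distribution}. If $L$ is integrable, it is called a
{\em Lagrangian foliation} or a {\em real polarization}. The local structure of such foliations has
been understood since the work of Weinstein \cite{We}. We are concerned with the existence problem:
when can $L$ be deformed to a Lagrangian foliation of the given form $\om$?

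For ordinary foliations there are two classical answers. Haefliger \cite{H1} reduced the problem to
homotopy theory when the manifold is {\em open}, that is, noncompact. Thurston \cite{T1} did the
same in codimension at least two on any manifold, and relative to any closed subset. We will see
that the first theorem has a Lagrangian counterpart and that the second does not.

All foliations are $C^\infty$. We say that $\om$ is {\em exact along} a foliation $\F$ if there is
a $1$-form $\lambda$ such that $\om-d\lambda$ vanishes on the leaves of $\F$. This condition depends
only on the cohomology class of $\om$.

\begin{theorem}\label{main}
Suppose that $X$ is open. Then $L$ is homotopic through Lagrangian distributions to a Lagrangian
foliation if and only if it is homotopic through $n$-plane fields to a foliation along which $\om$
is exact.
\end{theorem}

In particular, an exact symplectic form imposes no obstruction of its own. For an arbitrary form we
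verify the condition in two cases, which are the ones where Haefliger's theorem is usually applied.

\begin{corollary}\label{cor}
Suppose that $X$ is open. Then $L$ is homotopic to a Lagrangian foliation if either
\begin{enumerate}
\item[(a)] $X$ has the homotopy type of a complex of dimension at most $n+2$, or
\item[(b)] $L$ is trivial as a vector bundle.
\end{enumerate}
In case (b) the foliation can be defined by a submersion $X\to\R^n$.
\end{corollary}

Case (a) includes all open symplectic manifolds of dimension at most six and all Weinstein
manifolds. For example, the complement of a point in a K\"ahler K3 surface is homotopy equivalent to
a wedge of $2$-spheres and has $c_1=0$, so every integral class of degree two on it is the Euler class
of a Lagrangian foliation.

Our second theorem goes in the opposite direction. Give $\R^{2n}$ the form $\sum dx_i\wedge dy_i$,
and call the foliation by the planes $\{y=c\}$ {\em standard}.

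\begin{theorem}\label{rigid}
Let $n\geq2$. A Lagrangian foliation of $\R^{2n}$ which is standard outside a compact set is the
image of the standard foliation under a compactly supported symplectomorphism.
\end{theorem}

\begin{remark}\label{fails}
Theorem \ref{rigid} shows that the relative existence theorem fails in every dimension $2n\ge4$.
Let $\theta$ be the angular coordinate in the $(x_1,x_2)$-plane. The graphs of the multivalued closed
forms $d(e^{\theta}\,c\cdot x)$, for $c\in\R^n$, foliate the set where $(x_1,x_2)\neq0$, because the
linear map $c\mapsto c+(c\cdot x)\nabla\theta$ is unipotent. This foliation is Lagrangian, and it has
nontrivial holonomy along the unit circle $S$ of the $(x_1,x_2)$-plane. Prescribe it near $S$, and
prescribe the standard foliation near infinity. Both tangent distributions are graphs of symmetric
matrices, so a cutoff extends them to a Lagrangian distribution on $\R^{2n}$. The classifying space
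of framed Haefliger structures is simply connected \cite{T2}, so Thurston's theorem extends the
prescribed data to a smooth foliation. By Theorem \ref{rigid}, no extension is Lagrangian.
\end{remark}

\begin{remark}
Gotay \cite{Go} gave examples of symplectic manifolds with no polarization, and the book \cite{HK}
collects constructions and obstructions. We know of no earlier general existence theorem for a
prescribed form. If $\om$ may be deformed, then Theorem \ref{main} is a formal consequence of the work
of Gromov, Phillips and Haefliger, in the same spirit as the theorem of Fernandes and Frejlich on
Poisson structures \cite{FF}. The difficulty is to return to $\om$, since Moser's stability theorem is
false on open manifolds. Lemma \ref{moser} shows that it becomes true when isotopies are replaced by
families of immersions. This may be compared with Gromov's $h$-principle for symplectic immersions
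\cite[3.4.2]{G2}, \cite[16.4]{EM}, which in its usual form assumes positive codimension.
\end{remark}

\begin{remark}
Several ideas in the proofs are borrowed. The use of disjoint flow boxes that meet every orbit is due
to Wilson \cite{Wi}, and Example \ref{roll} is a relative of symplectic folding and wrapping
\cite{LM}. The relation between holonomy and top degree leafwise cohomology is Haefliger's \cite{H2}.
For Theorem \ref{rigid} we use Chekanov's action argument \cite{Ch}, together with the method of
\c{C}ineli, Ginzburg and G\"urel \cite{CGG} for relating volume to those generators of a Floer complex
that are isolated in energy.
\end{remark}

\begin{remark}
We do not decide whether the condition in Theorem \ref{main} can ever fail. For exact forms the
Haefliger--Thurston connectivity conjecture would imply that it cannot. Nor do we settle the absolute
existence problem on closed manifolds, for instance on the K3 surface itself. Theorem \ref{rigid}
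shows only that Thurston's local method is not available there.
\end{remark}

\begin{example}\label{roll}
The proof of Theorem \ref{main} rests on the fact that a strip can be rolled up. Given $a,\eps>0$,
there is an area-preserving immersion
$$j:(-a,a)\times\R\longrightarrow(-4a,4a)\times\R$$
which is the identity on $\{y\le0\}$ and takes $\{y\geq0\}$ into $\{|y|<\eps\}$.

To construct it, choose a smooth convex closed curve of diameter less than $a$ which lies in
$\{x\le-a\}$ and contains a vertical segment centered at $(-a,0)$. Let $\gamma(v)=(-a,v)$ for $v\le0$,
and for $v\geq0$ let $\gamma$ run counterclockwise around this curve at unit speed. Let $\kappa\geq0$
be the curvature of $\gamma$ and $\nu$ its right-hand unit normal. The map
$$(x,v)\mapsto\gamma(v)+(x+a)\,\nu(v)$$
has Jacobian $1+(x+a)\kappa(v)\geq1$. It is the identity for $v\le0$, and for $v\geq0$ it stays
within distance $3a$ of $(-a,0)$. It becomes area-preserving when we replace the coordinate $v$ by
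$$y=\int_0^v\big(1+(x+a)\kappa(w)\big)\,dw.$$
Conjugating by $(x,y)\mapsto(x,\eps y/3a)$ gives $j$.
\end{example}

\section{Proof}\label{proof}

We prove Theorem \ref{main} first, then Corollary \ref{cor}, and finally Theorem \ref{rigid}.
The following elementary fact will be used twice.

\begin{lemma}\label{boxes}
Consider a foliation with leaves of positive dimension, finitely many foliation charts
$P_i\times T_i$ with plaques $P_i\times\{z\}$, and compact sets $C_i\subseteq T_i$. There are
finitely many pairwise disjoint closed transverse balls $\{p\}\times Z$, each in one of the charts,
such that the interiors of the balls $Z$ belonging to the $i^\text{th}$ chart cover $C_i$.
\end{lemma}

\begin{proof}
Treat the charts in order. For $z\in C_i$, the plaque $P_i\times\{z\}$ meets the balls already chosen
in a countable set. So there are a closed ball $Z$ about $z$ and a nonempty open set $P\subseteq P_i$
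such that $P\times Z$ misses them. Cover $C_i$ by the interiors of finitely many such $Z$, and choose
distinct points $p$ in the corresponding sets $P$.
\end{proof}

Let $\om_t=\om_0+d\lambda_t$ be a path of symplectic forms, and let $f_t$ be a smooth family of
immersions of a manifold of the same dimension. Put
$$\alpha_t(f)=f_t^*\dot\lambda_t+\om_t(\dot f_t,df_t(\cdot)),
\qquad\text{so that}\qquad \frac{d}{dt}f_t^*\om_t=d\alpha_t(f).$$
We call the family {\em exact} if $\alpha_t(f)=dH_t$ for a smooth family of functions $H_t$; in that
case $f_t^*\om_t$ is constant. For a single symplectic form we use the constant path with
$\lambda_t=0$. The chain rule gives the following {\em composition rule}. If $g_t$ is any family of
immersions and we write $g_t^*\om_t=g_0^*\om_0+d\mu_t$ with $\dot\mu_t=\alpha_t(g)$, then
$\alpha_t(g\circ h)$ equals $\alpha_t(h)$ computed for this new path.

\begin{lemma}\label{compress}
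Let $A$ be a compact domain with smooth boundary in a symplectic manifold $(X,\sigma)$, and let
$B\subseteq\Int A$ be compact. There is an exact family of immersions $c_s$, $0\le s\le1$, of a
neighborhood of $A$ into $X$ such that $c_0$ is the inclusion, $c_s$ is the identity near $B$, and
$c_1(A)\subseteq\Int A$.
\end{lemma}

\begin{proof}
Write $A=\{\rho\le0\}$ with $0$ a regular value of $\rho$, and define Hamiltonian vector fields by
$\sigma(\xi_H,\cdot)=dH$. Then $\xi_\rho$ is tangent to $\partial A$ and nowhere zero there. Let
$\varphi_t$ be its flow on $\partial A$. Near each point of $\partial A$ there are Darboux coordinates
$(x,y,z)\in\R\times\R\times\R^{2n-2}$ with $y=\rho$ and $\xi_\rho=\partial_x$. By Lemma \ref{boxes}
we can find finitely many such charts, and disjoint closed balls $\{x=y=0,\ z\in Z_i\}$ in them, whose
interiors meet every orbit of $\varphi$. Choose $a>0$ so small that the boxes
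$\{|x|,|y|\le4a,\ z\in Z_i\}$ lie in their charts, are pairwise disjoint, and miss $B$. Let
$$N_i=\{|x|,|y|<a,\ z\in\Int Z_i\},\qquad N=\bigcup N_i.$$

We first push the boundary inward everywhere outside $N$. By compactness there are a number $T$ and a
function $b\geq0$ on $\partial A$, supported in $N$, such that $\int_0^Tb\circ\varphi_t\,dt$ is
everywhere positive. Let
$$H=\int_0^T(T-t)\,b\circ\varphi_t\,dt,$$
and extend $H$ to a compactly supported function on $X$ that vanishes near $B$. On $\partial A$ we have
$$d\rho(\xi_H)=-dH(\xi_\rho)=Tb-\int_0^Tb\circ\varphi_t\,dt,$$
which is negative on the compact set $\partial A\setminus N$. Hence the flow $\psi_\tau$ of $\xi_H$
satisfies $\psi_\tau(A)\subseteq\Int A\cup N$ for small $\tau>0$. Fix such a $\tau$. The set
$\psi_\tau(A)\setminus N$ is compact, so for some $\eps\in(0,a/2)$ we have
$$\psi_\tau(A)\subseteq V:=\{\rho<-2\eps\}\cup N.$$

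Next we roll up the parts that stick out. Take $j$ from Example \ref{roll}. For $-\eps\le h\le a$,
define $r_h:V\to X$ to be the identity on $\{\rho<-2\eps\}$, and on $N_i$ put
$$r_h(x,y,z)=\big(j(x,y-h)+(0,h),\,z\big).$$
The two definitions agree on the overlap, and $r_h$ is a symplectic immersion. The map $r_a$ is the
inclusion, and $r_{-\eps}(V)\subseteq\{\rho<0\}$. The closed form $\alpha_h(r)$ vanishes on
$\{\rho<-2\eps\}$, which meets the contractible set $N_i$ in a nonempty connected set. So it has a
primitive on $V$ that vanishes on $\{\rho<-2\eps\}$, and the family $r_h$ is exact.

Now follow the flow $\psi$ up to time $\tau$, and then follow $r_h\circ\psi_\tau$ as $h$ decreases from
$a$ to $-\eps$. A smooth parametrization of this path is the required family.
\end{proof}

\begin{lemma}\label{compact}
Let $B\subseteq A\subseteq X$ be as in Lemma \ref{compress}, and let $\sigma_t=\sigma_0+d\mu_t$,
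$0\le t\le1$, be symplectic forms on $X$ with $\mu_t=0$ near $B$. There is an exact family of
immersions $h_t$ of a neighborhood of $A$ into $X$ such that $h_0$ is the inclusion and $h_t$ is the
identity near $B$.
\end{lemma}

\begin{proof}
Define Moser's vector field by $\sigma_t(v_t,\cdot)=-\dot\mu_t$, and let $m_{t,u}$ be its locally
defined flow from time $u$ to time $t$. For fixed $u$, this family has $\alpha_t=0$.
For each $u$ let $c^u_s$ be the family given by Lemma \ref{compress} for $\sigma_u$. There is an
interval $I_u$, open in $[0,1]$ and containing $u$, such that for $t,t'\in I_u$ the map
$m_{t,u}\circ c^u_s\circ m_{u,t'}$ is defined near $A$ for all $s$, and takes $A$ into $\Int A$ when
$s=1$. Choose $0=t_0<\dots<t_l=1$ so that each $[t_k,t_{k+1}]$ lies in some $I_u$. On that interval put
$$h_t=m_{t,u}\circ c^u_{s(t)}\circ m_{u,t_k}\circ h_{t_k},$$
where $s(t)$ is $0$ near $t_k$ and $1$ near $t_{k+1}$. By induction $h_{t_k}(A)\subseteq A$, so this
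makes sense. The family is smooth in $t$, because near each $t_k$ it solves
$\dot h_t=v_t\circ h_t$. It is exact by the composition rule, and it is the identity near $B$.
\end{proof}

\begin{lemma}\label{moser}
Let $X$ be open, and let $\om_t=\om_0+d\lambda_t$, $0\le t\le1$, be symplectic forms on $X$. There is
a smooth family of immersions $f_t:X\to X$ with $f_0=\operatorname{id}$ and $f_t^*\om_t=\om_0$.
\end{lemma}

\begin{proof}
Choose an exhausting Morse function without local maxima, and exhaust $X$ by regular sublevel sets
$\emptyset=A_0\subseteq A_1\subseteq\cdots$. Since no handle has top index, restriction of immersions
from a larger sublevel set to a smaller one has the covering homotopy property \cite{P1}.

Suppose that an exact family $f_t$, starting at the inclusion, has been defined near $A_k$. By the
covering homotopy property there is a family of immersions $g_t:\Int A_{k+2}\to X$ which starts at the
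inclusion and agrees with $f_t$ near $A_k$. Choose functions $H_t$ on $\Int A_{k+2}$ with
$\alpha_t(g)=dH_t$ near $A_k$. Then
$$g_t^*\om_t=\om_0+d\mu_t,\qquad\mu_t=\int_0^t\big(\alpha_u(g)-dH_u\big)\,du,$$
and $\mu_t$ vanishes near $A_k$. Apply Lemma \ref{compact} in the manifold $\Int A_{k+2}$, with
$A=A_{k+1}$ and $B=A_k$. Changing $\mu_t$ by exact forms does not affect exactness of a family, so by
the composition rule $g_t\circ h_t$ is an exact family near $A_{k+1}$. It agrees with $f_t$ near
$A_k$, and the lemma follows by induction.
\end{proof}

We need two classical $h$-principles for an open manifold $X$.
\begin{itemize}
\item (Gromov--Phillips \cite{G1,P2}.) If $\cK$ is a foliation of a manifold $W$, then every fiberwise
surjective bundle map $TX\to TW/T\cK$ is homotopic through such maps to one induced by a smooth map
$X\to W$ transverse to $\cK$.
\item (Gromov \cite{G1}, \cite[10.2.2]{EM}.) The space of symplectic forms on $X$ in a given
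cohomology class includes into the space of nondegenerate $2$-forms by a weak homotopy equivalence.
\end{itemize}

\begin{lemma}\label{model}
Let $X$ be open. Let $\F$ be a foliation of codimension $n$ of a manifold $M$, with normal bundle
$\nu\F$, and let $\beta$ be a closed $2$-form on $M$ that vanishes on the leaves. If there is a
continuous map $g:X\to M$ with $g^*\nu\F\cong L$ and $g^*[\beta]=[\om]$, then $L$ is homotopic to a
Lagrangian foliation which is the pullback of $\F$ by a map transverse to $\F$.
\end{lemma}

\begin{proof}
Let $\pi:W\to M$ be the conormal bundle of $\F$, let $\vartheta$ be its tautological $1$-form, and put
$$\Omega=d\vartheta+\pi^*\beta.$$
Take a foliation chart $(q,w)$ whose plaques are the balls $\{q=\text{const}\}$. The Poincar\'e
homotopy along the plaques shows that $\beta=d\big(\sum b_i(q,w)\,dq_i\big)$, and therefore
$$\Omega=\sum d(p_i+b_i)\wedge dq_i.$$
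Thus the kernel of $\Omega$ is a foliation $\cK$ of codimension $2n$. (If the leaf space of $\F$ is a
possibly nonhausdorff manifold and the leaves are simply connected, then the leaf space of $\cK$ is an
affine bundle over it, namely a twisted cotangent bundle.) The bundle $TW/T\cK$ is symplectic, and
$E=\{dq=0\}$ is a Lagrangian subbundle isomorphic to $\pi^*\nu\F$.

A symplectic vector bundle with a Lagrangian subbundle $E$ is isomorphic to $E\oplus E^*$. So there is
a fiberwise symplectic isomorphism $\Phi_0:TX\to TW/T\cK$ which takes $L$ to $E$ and covers a map whose
projection to $M$ is homotopic to $g$. Deform it through fiberwise isomorphisms $\Phi_t$ to the one
induced by a map $G:X\to W$ transverse to $\cK$. Then $\om_1=G^*\Omega$ is a symplectic form
cohomologous to $\om$, and $L_1=\Phi_1^{-1}(E)$ is a Lagrangian foliation of $\om_1$, equal to the
pullback of $\F$ by $\pi\circ G$.

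By Gromov's theorem, the path of nondegenerate forms $\Phi_t^*\Omega$ can be deformed with fixed ends
to a path of symplectic forms $\om_t=\om+d\lambda_t$. Pairs consisting of a nondegenerate form and a
Lagrangian subspace make up a fiber bundle over the nondegenerate forms. We may therefore carry
$\Phi_t^{-1}(E)$ along, and obtain distributions $L_t$ joining $L$ to $L_1$ with $L_t$ Lagrangian for
$\om_t$. Take $f_t$ from Lemma \ref{moser}. The distributions $f_t^*L_t$ are all Lagrangian for $\om$.
The first is $L$, and the last is the pullback of $\F$ by $\pi\circ G\circ f_1$.
\end{proof}

If $L$ is homotopic to a foliation $\F$ on whose leaves $\om-d\lambda$ vanishes, then
$\nu\F\cong TX/L\cong L$, and Lemma \ref{model} applies with $M=X$ and $\beta=\om-d\lambda$. The
converse holds with $\lambda=0$. This proves Theorem \ref{main}.

\bigskip

Consider next Corollary \ref{cor}(b). Triangulate $X$ and pass to the barycentric subdivision. For
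$0\le i\le n$, let $U_i$ be the union of the open stars of the barycenters of the simplices of
dimension $2i$ or $2i+1$. These sets cover $X$, and each of them deformation retracts onto a graph, so
$\om=d\lambda_i$ on $U_i$. Let $(\rho_i)$ be a subordinate partition of unity, let $\eps=1/(n+2)$, and
let $\Delta\subseteq\R^{n+1}$ be the hyperplane $\sum u_i=1$. Foliate
$$M=\{(x,u)\in X\times\Delta:\ |u_i-\rho_i(x)|<\eps\text{ for all }i\}$$
by the level sets of $u$. Choose a partition of unity $(\chi_i)$ on $\Delta$ subordinate to the sets
$\{u_i>\eps\}$. At a point of $M$ with $u_i>\eps$ we have $x\in U_i$, so
$$\beta=\om-d\Big(\sum\chi_i(u)\lambda_i\Big)$$
is defined on $M$, and it vanishes on the leaves. Lemma \ref{model}, with $g(x)=(x,\rho(x))$, gives a
Lagrangian foliation defined by a submersion to $\Delta\cong\R^n$.

For Corollary \ref{cor}(a) we use Haefliger structures \cite{H1}. Such a structure on a space consists
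of local maps to $\R^n$, related by a cocycle of germs of diffeomorphisms. It has a normal bundle. It
also has a sheaf $\cO$, containing the constant sheaf $\R$, which is obtained by gluing the inverse
images of the sheaf of smooth functions on $\R^n$. For a foliation, $\cO$ consists of the functions
that are locally constant along the leaves, and it is resolved by the leafwise de Rham complex.

\begin{lemma}\label{kill}
Let $\F$ be a foliation of codimension $n$, and let $K$ be the $(n+2)$-skeleton of a triangulation
whose simplices are transverse to $\F$. For any $a\in H^2(K;\R)$ there is a Haefliger structure on $K$,
with normal bundle $\nu\F|_K$, for which the image of $a$ in $H^2(K;\cO)$ is zero.
\end{lemma}

\begin{proof}
Begin with the structure induced by $\F$. On an open simplex $\sigma$ of dimension at most $n$, the
sheaf $\cO$ is soft. On one of larger dimension, it is the sheaf of a foliation with leaves of
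dimension $\dim\sigma-n$. Hence $H^2_c(\sigma;\cO)=0$ when $\dim\sigma\le n+1$, and $H^2(K';\cO)=0$ for
the $(n+1)$-skeleton $K'$. The image of $a$ therefore comes from
$$H^2(K,K';\cO)=\prod_{\dim\sigma=n+2}H^2_c(\sigma;\cO),$$
so it is represented by a compactly supported leafwise $2$-form on each open $(n+2)$-simplex. In a
foliation chart, the class of such a form depends only on its integrals over the plaques. By
partitions of unity and Lemma \ref{boxes}, we may assume that on each simplex the form is a finite sum
of terms $f(q)\,\eta$ lying in pairwise disjoint charts $\R^2\times\R^n$. Here $f$ is a compactly
supported function of $q\in\R^n$, and $\eta$ is a compactly supported $2$-form on $\R^2$ with integral
one.

In each of these charts choose an open ball $B\subseteq\R^n$ containing $\supp f$, and a closed disk
$D\subseteq\R^2$ disjoint from $\supp\eta$. We change the structure in two steps, both in the interior
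of $D\times B'$ for a large closed ball $B'$.

First replace the projection $q$ by a map which, over $B$, is a trivial bundle $\Sigma\times B$ whose
fiber $\Sigma$ is a plane with one handle. To do this, modify the function $q_1$ on $\R^2\times\R$
inside $D\times\R$ so that it has two critical points, of indices $1$ and $2$, whose values lie below
and above the range of $q_1$ on $B$. Use this function in place of $q_1$, and cut the modification off
for large $(q_2,\dots,q_n)$.

Second, choose $h\in C^\infty_c(B)$ equal to $q_1$ near $\supp f$. For small $\eps>0$, the map
$\phi(q)=q+\eps f(q)e_1$ is a diffeomorphism, isotopic to the identity with support in $\supp f$, and
$$h\circ\phi-h=\eps f.$$
Take a nonseparating annulus in the handle of $\Sigma$, and use the isotopy to alter the product
foliation of $\Sigma\times B$ so that the holonomy across this annulus is $\phi$. Neither step changes
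the normal bundle. In the new foliation we may slide the form $h\,\eta$ along the leaves, around a
loop in $\Sigma$ that crosses the annulus once. This shows that $h\,\eta$ and $(h\circ\phi)\,\eta$ have
the same class with compact supports. Thus the class of $f\,\eta$ is now zero.

It remains to check that the forms $f\,\eta$ still represent $a$. Let $E$ be the union of the sets
$D\times B'$. Its cohomology vanishes in positive degrees, with coefficients in $\R$ or in the old
sheaf $\cO$. So $a$ lifts uniquely to $H^2(K,E;\R)$, and the forms represent its image already in
$H^2(K,E;\cO)$. This group depends only on the sheaf outside $E$, which has not changed.
\end{proof}

Suppose now that $X$ has the homotopy type of a complex of dimension at most $n+2$. The classifying
space of framed Haefliger structures of codimension $n$ is $(n+1)$-connected \cite{T2}, so $TX/L$ is
the normal bundle of a Haefliger structure. By \cite{H1}, the open manifold $X$ then has a foliation
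$\F$ with $\nu\F\cong TX/L\cong L$. By Thurston's jiggling lemma, in the noncompact form
\cite[Corollary 8.12]{FPT}, it has a triangulation transverse to $\F$. The identity of $X$ is homotopic
to a map into the $(n+2)$-skeleton. Pulling back the structure of Lemma \ref{kill}, we get a Haefliger
structure on $X$ with normal bundle $L$ for which $[\om]$ vanishes in $H^2(X;\cO)$.

The graph of this structure \cite{H1} is a foliated manifold $M$, with a submersion $\pi:M\to X$ and a
continuous section $g$ that induces the structure. The cohomology of a sheaf on the closed set $g(X)$
is the direct limit of its cohomology on neighborhoods. After shrinking $M$, we may therefore assume
that $\pi^*\om$ is exact along the foliation. Lemma \ref{model} applies, and Corollary \ref{cor} is
proved.

\bigskip

We come to Theorem \ref{rigid}. Let $\F$ be a Lagrangian foliation of $\R^{2n}$ which is standard
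outside a compact subset of the interior of
$$Q=\{|x|\le R,\ |y|\le R\}.$$
For $|c|\le R$, let $D_c$ be the leaf of $\F|_Q$ that contains the sphere $S_c=\{|x|=R,\ y=c\}$. Call
$c$ {\em good} if $D_c$ is a compact disk with boundary $S_c$. Points with $|c|=R$ are good. By Reeb
stability the good points form an open set, over which the disks $D_c$ are the fibers of a submersion.
We want to show that every point is good. It suffices to consider a line segment $c_t$, $0\le t\le1$,
with $c_t$ good for $t<1$, and to prove that $c_1$ is good. For $t<1$ let $\Lambda_t$ be the leaf of
$\F$ containing $D_{c_t}$; it is a properly embedded plane.

\begin{lemma}\label{hofer}
For $s<t<1$, the plane $\Lambda_t$ is the image of the translate $\Lambda_s+(0,c_t-c_s)$ under a
compactly supported Hamiltonian isotopy of Hofer length at most $4R\,|\dot c|\,(t-s)$.
\end{lemma}

\begin{proof}
The normal velocity of the family $\Lambda_u$ corresponds under the symplectic form to a closed, hence
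exact, $1$-form $dk_u$ on $\Lambda_u$. Since $\{|x|\geq R\}$ is connected, we may normalize $k_u$ to
equal $-\dot c\cdot x$ there. The planes $\Lambda_u$ are fibers of a submersion, so $dk_u$ has no
zeros. The extrema of $k_u$ on $D_{c_u}$ are thus attained on the boundary, and $|k_u|\le R|\dot c|$ on
$D_{c_u}$. The translated family $\Lambda_u+(0,c_t-c_u)$ is generated by $k_u+\dot c\cdot x$, which has
compact support and absolute value at most $2R|\dot c|$. Extend these functions to $\R^{2n}$ with
compact support and the same bound.
\end{proof}

We recall the facts from Floer theory that we need; see \cite{Ch}, \cite[Section 2]{BC} and
\cite[Section 3]{CGG}. Let $\Lambda$ be a Lagrangian plane equal to some $\{y=c\}$ outside a compact
set, and let $\Pi$ be an affine Lagrangian plane transverse to both $\Lambda$ and $\{y=0\}$. Let
$J=(J_\tau)_{\tau\in[0,1]}$ be a generic family of compatible almost complex structures, standard
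outside a compact set. The Floer complex $CF(\Lambda,\Pi)$ is the $\Z_2$-vector space with basis
$\Lambda\cap\Pi$. Its differential counts $J$-holomorphic strips, and each strip lowers the action by
its area. There is no bubbling because both planes are exact. Strips of bounded area stay in a compact
set by monotonicity \cite{Si}, because at infinity the planes are flat and diverge from each other.

If $\Lambda'$ is also transverse to $\Pi$, and is related to $\Lambda$ by a compactly supported
Hamiltonian isotopy of Hofer length less than $\delta$, then there are continuation maps
$f:CF(\Lambda,\Pi)\to CF(\Lambda',\Pi)$ and $g:CF(\Lambda',\Pi)\to CF(\Lambda,\Pi)$ with
\begin{equation}\label{homotopy}
gf=1+\partial h+h\partial,\qquad\text{where $h$ raises the action by less than $\delta$.}
\end{equation}

Given $\eta>0$, call a point of $\Lambda_t\cap\Pi\cap Q$ {\em $\eta$-transverse} if the smallest angle
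between the two tangent spaces there is at least $\eta$.

\begin{lemma}\label{energy}
For every $\eta>0$ there are $\delta>0$ and a $C^\infty$ neighborhood $\mathcal U$ of the standard
complex structure with the following property. For all $t<1$, all $\Pi$ as above, and all
$J\in\mathcal U$, every $J$-holomorphic strip that joins an $\eta$-transverse point of
$\Lambda_t\cap\Pi$ to a different intersection point, in either direction, has area at least $\delta$.
\end{lemma}

\begin{proof}
Up to translation, the plaques of $\F$ of a fixed small size form a $C^\infty$-precompact family. So
there are $r,d>0$ such that the disk of radius $r$ in $\Lambda_t$ about an $\eta$-transverse point
meets $\Pi$ only at its center, and has its boundary at distance at least $d$ from $\Pi$. Let
$u:\R\times[0,1]\to\R^{2n}$ be a strip as in the statement. Its boundary curve on $\Lambda_t$ must
leave this disk, while its other boundary curve stays in $\Pi$. Hence $m=\max|du|\geq d$.

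Suppose that the lemma fails. Then there are such strips $u_k$, with areas tending to zero, for
structures $J^k$ tending to the standard one. Rescale the domain of $u_k$ by $m_k=\max|du_k|$ about a
point where the maximum is attained, and translate the image of that point to the origin. The new maps
are defined on strips of width at least $d$, and satisfy $|du_k|\le1$ with equality at the base point.
A disk of fixed small radius about the base point meets at most one boundary line. That part of the
line is mapped into a translate of $\Pi$ or of a single plaque of $\F$. After passing to a subsequence,
these boundary conditions converge smoothly. By elliptic compactness with bounded derivatives
\cite[Theorem 4.1.1]{MS}, applied in charts that flatten the plaques, a subsequence of the maps
converges in $C^1$ on a smaller disk. The limit is holomorphic and nonconstant but has area zero, which
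is impossible.
\end{proof}

\begin{lemma}\label{volume}
The volume of $D_{c_t}$ stays bounded as $t\to1$.
\end{lemma}

\begin{proof}
By compactness of the Lagrangian Grassmannian, there are $\eta>0$ and finitely many linear Lagrangian
subspaces, each transverse to $\{y=0\}$, such that every Lagrangian subspace makes an angle of at least
$\eta$ with one of them. Fix one of them, and let $\varpi$ be the orthogonal projection with that
kernel. It is enough to bound the volume of the part $D'_t\subseteq D_{c_t}$ where the angle with
$\ker\varpi$ is at least $\eta$.

Take $\delta$ from Lemma \ref{energy}, and fix $s<1$ with $4R|\dot c|(1-s)<\delta$. For $s<t<1$ put
$\Lambda'=\Lambda_s+(0,c_t-c_s)$. For almost every $w$, the plane $\Pi=\varpi^{-1}(w)$ is transverse to
$\Lambda_t$ and $\Lambda'$. Define $CF(\Lambda_t,\Pi)$ using some $J\in\mathcal U$. Let $\iota$ and $p$
be the inclusion of, and the coordinate projection onto, the span of $D'_t\cap\Pi$. Lemma \ref{hofer}
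and Equation \eqref{homotopy} give
$$p\,gf\,\iota=1+(p\,\partial)\,h\,\iota+p\,h\,(\partial\,\iota).$$
By Lemma \ref{energy}, both $p\,\partial$ and $\partial\,\iota$ lower the action by at least $\delta$.
The last two terms therefore lower the action strictly, so the left side is invertible and $f\iota$ is
injective. Consequently
$$\#\big(D'_t\cap\varpi^{-1}(w)\big)\le\#\big(\Lambda'\cap\varpi^{-1}(w)\big).$$
Integrate over $w\in\varpi(Q)$. The Jacobian of $\varpi$ is at least $(\sin\eta)^n$ on $D'_t$ and at
most $1$ on $\Lambda'$, so the area formula gives
$$(\sin\eta)^n\operatorname{vol}D'_t\le\operatorname{vol}\big(\Lambda'\cap\varpi^{-1}(\varpi(Q))\big).$$
The right side is bounded independently of $t$, since $\varpi$ is proper on the fixed plane $\Lambda_s$
and the translations are bounded.
\end{proof}

\begin{lemma}\label{good}
The point $c_1$ is good.
\end{lemma}

\begin{proof}
If $D_{c_1}$ were not compact, it would contain arbitrarily many disjoint leafwise disks of a fixed
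small radius. Join any finite collection of them to $S_{c_1}$ by paths in the leaf. For $t$ close to
$1$, holonomy along these paths gives equally many disjoint disks in $D_{c_t}$, of nearly the same
volume. This contradicts Lemma \ref{volume}, so $D_{c_1}$ is compact.

The leaves have uniformly bounded geometry, so Lemma \ref{volume} also bounds the intrinsic diameters
of the disks $D_{c_t}$. It follows that for $t$ close to $1$ the disk $D_{c_t}$ lies in a thin tubular
neighborhood of $D_{c_1}$, and that the normal projection $D_{c_t}\to D_{c_1}$ is a covering. The
preimage of the boundary is $S_{c_t}$, which maps bijectively onto $S_{c_1}$. Hence the covering is a
diffeomorphism.
\end{proof}

We now know that every $c$ is good. The union of the disks $D_c$ is open and closed in $Q$, so it is
all of $Q$. The leaves of $\F$ are therefore planes, and they are the fibers of a submersion
$Y:\R^{2n}\to\R^n$ which equals $y$ outside $Q$. Since the fibers are Lagrangian, the components of $Y$
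Poisson commute. Their Hamiltonian vector fields equal $\partial/\partial x_i$ outside $Q$, so they are
complete and define an action of $\R^n$. This action is transitive and locally free on each fiber, and
hence free, because the fibers are simply connected.

Fix $x_0$ with $|x_0|>R$, and let $\Psi(x,y)$ be the result of acting by $x-x_0$ on the point
$(x_0,y)$. As $\{x=x_0\}$ is a Lagrangian section of $Y$, the map $\Psi$ is a symplectomorphism with
$Y\circ\Psi=y$. It is the identity where $|y|>R$. It is also the identity where $|x|>R$, since such an
$x$ can be joined to $x_0$ by a path outside the ball of radius $R$. Thus $\Psi$ has compact support
and carries the standard foliation to $\F$, which proves Theorem \ref{rigid}.

\end{document}
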